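\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bilinear rough singular integrals on product spaces]{Optimal kernel classes for bilinear rough singular integrals on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Calder\'on--Zygmund theorem for bilinear rough singular integrals on products of $\nu$ Euclidean spaces of arbitrary dimensions. If the angular part of the kernel has mean zero in each variable and is odd in $r$ of them, then the critical Orlicz class is $L(\log L)^{\nu-\lceil r/2\rceil}$, provided that $r$ is even or $r\leq3$. This gives the critical exponent for every $r$ when there are at most four parameters. The estimates hold in the open Banach range for $r\le2$ and in the local $L^2$ range otherwise. The main ingredient is a sharp quantitative form of the theorem of Muscalu, Pipher, Tao and Thiele that the double bilinear Hilbert transform is unbounded. The $r$-fold tensor powers of the bilinear and triangular Hilbert transforms, truncated to $N$ scales, have norms of order $N^{r/2}$ for even $r$, and only $N^{1+o(1)}$ for $r=3$.
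\end{abstract}

\maketitle

\section{Introduction}
Calder\'on and Zygmund \cite{CZ} proved that convolution with $p.v.\,\Omega(y/|y|)|y|^{-d}$ is bounded on $L^p(\R^d)$, $1<p<\infty$, in two situations: when $\Omega\in L\log L(\Sp^{d-1})$ has mean zero, and when $\Omega\in L^1(\Sp^{d-1})$ is odd. Both statements have counterparts on product spaces. With two parameters, Duoandikoetxea \cite{Duo} treated kernels in $L^q$, $q>1$, and Al-Salman, Al-Qassem and Pan \cite{AAP} obtained the optimal class $L(\log L)^2$. A kernel which is odd in each variable need only be integrable, whatever the number of parameters, because the method of rotations reduces the operator to a tensor power of the Hilbert transform.

The bilinear theory began with Coifman and Meyer \cite{CM}. Grafakos, He and Honz\'ik \cite{GHH} removed all smoothness assumptions on the kernel, and the optimal range of exponents for $\Omega\in L^q(\Sp^{2d-1})$, $q>1$, was reached in the works of He and Park \cite{HP} and Dosidis and Slav\'ikov\'a \cite{DS}. Dosidis, Park and Slav\'ikov\'a \cite{DPS} treated kernels in $L(\log L)^A$ for certain $A>1$. Bhojak and Shrivastava \cite{BS} gave new proofs of these results, based on a single scale smoothing inequality. The bilinear form of the theorem of Calder\'on and Zygmund was completed only recently. The class $L\log L$ was obtained by Dan and Xue \cite{DX} on the line and by Cen \cite{Cen} in all dimensions. Odd integrable kernels are covered by the boundedness of the triangular Hilbert transform, which was proved at the symmetric point in \cite{OAI} and in the full range by Li, Liu, Wang and Wu \cite{LLWW}.

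On product spaces the linear and bilinear theories part ways. Muscalu, Pipher, Tao and Thiele \cite{MPTT} proved that bi-parameter Coifman--Meyer multipliers are bounded. Using an example of C.~Fefferman \cite{Fef}, they also showed that the double bilinear Hilbert transform
\[p.v.\int_{\R^2}f_1(x-t)f_2(x+t)\frac{dt_1}{t_1}\frac{dt_2}{t_2}\]
satisfies no $L^p$ estimate. Thus the operators produced by the method of rotations are unbounded, and it is not clear what oddness is worth. We show that the answer is governed by the rate at which these operators diverge, and we compute that rate. We are not aware of earlier results on bilinear product kernels with only logarithmic integrability.

\section{Main results and methodology}
Let $\nu\geq1$ and $\R^d=\R^{d_1}\times\dots\times\R^{d_\nu}$ with $d_i\geq1$. For $y=(y^1,y^2)\in\R^d\times\R^d$ we put $y_i=(y_i^1,y_i^2)\in\R^{2d_i}$. For a function $\Omega$ on $\Sigma=\prod_i\Sp^{2d_i-1}$ and Schwartz functions $f_1,f_2$, define
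\begin{gather*}
K_\Omega(y)=\Omega\Big(\frac{y_1}{|y_1|},\dots,\frac{y_\nu}{|y_\nu|}\Big)\prod_{i=1}^\nu|y_i|^{-2d_i},\\
T_\Omega(f_1,f_2)(x)=p.v.\int_{\R^{2d}}K_\Omega(y)f_1(x-y^1)f_2(x-y^2)\,dy.
\end{gather*}
For $0\leq r\leq\nu$, let $\mathcal O_r$ be the class of $\Omega\in L^1(\Sigma)$ which have mean zero in each variable and are odd in each of the first $r$ variables. We set
\[A=A(\nu,r)=\nu-\lceil r/2\rceil.\]
The Banach range and the local $L^2$ range of exponents $\vec p=(p_0,p_1,p_2)$ are
\[\mathcal B=\Big\{\vec p\in(1,\infty)^3:\frac1{p_0}+\frac1{p_1}+\frac1{p_2}=1\Big\},\qquad\mathcal B_2=\mathcal B\cap(2,\infty)^3,\]
and we write $p=p_0'$. Our main result is the following.

\begin{theorem}\label{Thm:Rough}
Let $\Omega\in\mathcal O_r$. The estimate
\[\|T_\Omega(f_1,f_2)\|_{L^p(\R^d)}\lesssim\|\Omega\|_{L(\log L)^\alpha(\Sigma)}\|f_1\|_{L^{p_1}(\R^d)}\|f_2\|_{L^{p_2}(\R^d)}\]
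holds in each of the following cases.
\begin{enumerate}
\item $r\leq2$, $\vec p\in\mathcal B$ and $\alpha=A$.
\item $r$ is even, $\vec p\in\mathcal B_2$ and $\alpha=A$.
\item $r=3$, $\vec p\in\mathcal B_2$ and $\alpha>A$.
\end{enumerate}
\end{theorem}

The exponent $A$ cannot be lowered for any $\nu$ and $r$.

\begin{theorem}\label{Thm:Sharp}
Let $0\leq r\leq\nu$, $\vec p\in\mathcal B$, and let $\Phi$ be a finite Young function. If $T_\Omega$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ for every $\Omega\in\mathcal O_r\cap L^\Phi(\Sigma)$, then $\Phi(t)\gtrsim t(\log t)^A$ for large $t$.
\end{theorem}

With two parameters, the optimal class is therefore $L(\log L)^2$ for general kernels, and $L\log L$ for kernels which are odd in one or in both variables. For kernels which are odd in every variable, the critical exponents for $\nu=1,2,3,4$ are $0,1,1,2$. In the linear theory they are all $0$.

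These exponents come from the following theorem. For an integer $N\geq2$ let $k_N(t)=t^{-1}\mathbf 1_{\{2^{-N}\leq|t|\leq1\}}$. Consider the truncated tensor powers of the bilinear and the triangular Hilbert forms,
\begin{gather}
\int_{\R^{2r}}f_0(x)f_1(x-t)f_2(x+t)\prod_{i=1}^rk_N(t_i)\,dt\,dx,\label{eq:BHT}\\
\int_{\R^{3r}}F(x,y)G(y,z)H(z,x)\prod_{i=1}^rk_N(x_i+z_i-y_i)\,dx\,dy\,dz.\label{eq:THT}
\end{gather}
We denote their norms on $L^{p_0}\times L^{p_1}\times L^{p_2}$ by $\mathfrak B_r(N)$ and $\mathfrak C_r(N)$ respectively, and put $\mathfrak C_0(N)=1$.

\begin{theorem}\label{Thm:Growth}
For $r\geq1$ and $\vec p\in\mathcal B_2$ we have
\[N^{\lfloor r/2\rfloor}\lesssim\mathfrak B_r(N)\lesssim\mathfrak C_r(N)\lesssim N^{r/2}.\]
Moreover, $\mathfrak C_3(N)\lesssim_\epsilon N^{1+\epsilon}$ for every $\epsilon>0$.
\end{theorem}

The one-parameter theorem of \cite{LLWW} gives only $\mathfrak C_r(N)\lesssim N^{r-1}$. The bound $N^{r/2}$, which for $r=1$ is due to Durcik, Kova\v c and Thiele \cite{DKT}, comes from a $TT^*$ argument in the spirit of Kaczmarz's work \cite{Kac} on double Fourier series.

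The principal difficulty is to remove the remaining factor $N^{1/2}$ when $r=3$. We first show, in \Cref{sec:lowrank}, that there is almost no growth if one of the three functions has rank polynomial in $N$. We then cut the cube of scales into smaller cubes. The output of each piece is approximately of low rank at all finer scales. As a result, two pieces are almost orthogonal when one of them is finer than the other in two of the three parameters. Two cubes which differ in all three coordinates are always related in this way, and this yields an induction on scales with the correct exponent.

To pass from $N$ scales to a rough kernel, we prove that the norm of a lacunary sum of dilates of a bilinear multiplier is controlled by the norm of a single term (Lemma~\ref{lem:glue}). This replaces the shifted square functions of \cite{DPS,BS}, whose logarithmic losses we cannot afford. The proofs of Theorems~\ref{Thm:Growth}, \ref{Thm:Rough} and \ref{Thm:Sharp} are given in Sections~\ref{sec:growth}, \ref{sec:rough} and \ref{sec:sharp} respectively.

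\begin{remark}
Three questions remain open. For odd $r\geq5$ and $\vec p\in\mathcal B_2$, our proof gives the sufficiency of $L(\log L)^{A+1/2}$ only. For $r=3$ we do not decide the endpoint $\alpha=A$. For $r\geq3$ we do not determine the critical exponent outside $\mathcal B_2$.
\end{remark}

\section{Notation and toolbox}
Implicit constants may depend on the dimensions and on $\vec p$. For a symbol $m$ on $\R^{2d}$, we write $\|m\|$ for the $L^{p_1}\times L^{p_2}\to L^p$ norm of the associated bilinear multiplier $T_m$. If $m=\widehat\kappa$, this is the norm of the form
\begin{equation}\label{eq:form}
\int_{\R^{2d}}\kappa(y)W(y)\,dy,\qquad W(y)=\int_{\R^d}f_0(x)f_1(x-y^1)f_2(x-y^2)\,dx.
\end{equation}
Thus $\|m\|\leq\|\kappa\|_1$. For $n\in\Z^\nu$, the symbol $2^n$ acts on the $i$-th factor as multiplication by $2^{n_i}$, and $\|m(2^n\cdot)\|=\|m\|$.

We will use the following two results. The second is needed only for the first part of Theorem~\ref{Thm:Rough}.

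\begin{theorem}[\cite{GHS}]\label{thm:GHS}
Let $m\in L^2(\R^{2d})$ be smooth, with $\|\partial^\gamma m\|_\infty\leq C_0$ for $|\gamma|\leq d+1$. Then $\|T_m\|_{L^2\times L^2\to L^1}\lesssim C_0^{1/2}\|m\|_2^{1/2}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{LLWW}}]\label{thm:LLWW}
For $\vec p\in\mathcal B$ we have $\sup_N\mathfrak C_1(N)<\infty$.
\end{theorem}

\begin{lemma}\label{lem:lacunary}
Let $u$ be a Schwartz function on $\R^e$ with $\int u=0$, $\|u\|_1\leq1$ and $\||x|u\|_1+\|\nabla u\|_1\leq M$, where $M\geq2$. Let $\ell\geq1$ and $1<q<\infty$. Then convolution with any finite sum $\sum_{n\in\ell\Z}\pm2^{ne}u(2^n\cdot)$ has norm $O(1+\ell^{-1}\log M)$ on $L^q$.
\end{lemma}
\begin{proof}
Put $\omega(t)=\min\{1,Mt,M/t\}$. Then $|\widehat u(\xi)|\lesssim\omega(|\xi|)$ and
\[\int_{|x|>2|h|}|u(x-h)-u(x)|\,dx\lesssim\omega(|h|).\]
Since $\sum_{n\in\ell\Z}\omega(2^nt)\lesssim1+\ell^{-1}\log M$, the claim follows from the Calder\'on--Zygmund theorem under H\"ormander's condition.
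\end{proof}

The next lemma is an instance of Calder\'on's transference \cite{Cal}.

\begin{lemma}\label{lem:transfer}
For all linear maps $U^1,U^2:\R^r\to\R^d$ and $\vec p\in\mathcal B$,
\[\Big|\int_{\R^d}\int_{\R^r}f_0(X)f_1(X-U^1t)f_2(X-U^2t)\prod_{i=1}^rk_N(t_i)\,dt\,dX\Big|\lesssim_r\mathfrak C_r(N)\prod_{j=0}^2\|f_j\|_{p_j}.\]
\end{lemma}
\begin{proof}
For $X\in\R^d$, take $F(x,y)=f_0(X+U^1x-U^2y)$ on $[-1,1]^{2r}$, and
\[G(y,z)=f_1(X+U^1(y-z)-U^2y),\qquad H(z,x)=f_2(X+U^1x-U^2(x+z))\]
on $[-3,3]^{2r}$, all extended by zero. The integral of \eqref{eq:THT} in $X$ is $4^r$ times the integral in the statement. Apply H\"older's inequality in $X$.
\end{proof}

We record two properties of triangular forms. After the substitution $y\to-y$, the form \eqref{eq:THT} is symmetric in its three variables. Further, a form with kernel $\mu(t_1)K(t_2,\dots,t_r)$, $t=x+z-y$, has norm at most $\|\mu\|_1$ times that of the form with kernel $K$. To see this, fix $(x_1,y_1,z_1)$, apply the bound for $K$, and use H\"older's inequality on each plane $x_1+z_1-y_1=t_1$. We call this \emph{freezing} a parameter. Together with Theorem~\ref{thm:LLWW} it gives
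\begin{equation}\label{eq:C2}
\mathfrak C_2(N)\lesssim N,\qquad\vec p\in\mathcal B.
\end{equation}

\subsection{The dyadic model}\label{sec:model}
We use Petermichl's averaging \cite{Pet}. For a dyadic interval $I$ with halves $I_-$ and $I_+$, let $h_I=\mathbf 1_{I_-}-\mathbf 1_{I_+}$ and $g_I=h_{I_-}-h_{I_+}$. For a finite set $S$ of integers define
\[D_s(w,y)=2^s\sum_{|I|=2^{-s}}g_I(w)h_I(y),\qquad D_S=\sum_{s\in S}D_s.\]
We have $|D_s|\leq2^s$, and $D_s(w,y)=0$ unless $w$ and $y$ lie in the same dyadic interval of length $2^{-s}$. The function $D_s(w,\cdot)$ is constant on dyadic intervals of length $2^{-s-1}$. By the dyadic square function estimate, the operator with kernel $D_S$ is bounded on $L^q(\R)$, $1<q<\infty$, uniformly in $S$.

The function $\phi(t)=\int g_{[0,1)}(u+t)h_{[0,1)}(u)\,du$ is odd, bounded, supported in $[-1,1]$, and $\int_0^1\phi=-\frac18$. Hence
\[\widetilde k_N(t):=-8\int_{2^{-N}}^1\phi\Big(\frac t\lambda\Big)\frac{d\lambda}{\lambda^2}=-\frac8t\int_{|t|}^{2^N|t|}\phi(u)\,du\]
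satisfies $\|k_N-\widetilde k_N\|_1\lesssim1$. Moreover,
\begin{equation}\label{eq:average}
\widetilde k_N(w-y)=-8\int_{1/2}^1\int_0^1\frac1\lambda D_{[0,N)}\Big(\frac w\lambda-a,\frac y\lambda-a\Big)\,da\,\frac{d\lambda}\lambda.
\end{equation}
Let $\Theta_r$ be the form \eqref{eq:THT} with $\widetilde k_N$ in place of $k_N$. By freezing, $\mathfrak C_r(N)$ is bounded by a constant times the sum of the norms of $\Theta_{r'}$, $0\le r'\leq r$. So it suffices to prove the upper bounds of Theorem~\ref{Thm:Growth} for $\Theta_r$.

A \emph{box of scales} is a product $J=S_1\times\dots\times S_k$ of intervals of integers in $[0,N)$, and $D_J(w,y)=\prod_iD_{S_i}(w_i,y_i)$. Let $Q=[0,1)^k$. Fix $\iota\in\{0,1\}^k$ and a real function $H$ on $Q^2$ with $|H|\leq1$; all estimates will be uniform in these choices. For $F,G:Q^2\to\mathcal H$, where $\mathcal H$ is a separable real Hilbert space, define
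\[\Lambda_J(F,G)=\int_{Q^3}\langle F(x,y),G(y,z)\rangle H(z,x)D_J(w,y)\,dx\,dy\,dz,\qquad w=x+z-\iota.\]
The integrals of $|D_J(w,y)|$ in $x$ and in $z$ are at most $|J|\leq N^k$. Thus
\begin{equation}\label{eq:trivial}
|\Lambda_J(F,G)|\leq N^k\|F\|_2\|G\|_2.
\end{equation}

These forms can be \emph{localized}. Suppose that $S_i\subset[\sigma_i,N)$, and cut $Q$ into dyadic rectangles with sides $2^{-\sigma_i}$ and volume $v$. Restricting $x,y,z$ to three such rectangles and rescaling, we obtain either zero or $v^2$ times a form $\Lambda_{J-\sigma}$, with a new $\iota$. Any two of the rectangles determine the third up to $2^k$ choices.

A function is \emph{tame} if it is bounded by a fixed power of $N$. We write $X\preceq Y$ if, for every $M$,
\[X\leq C(Y+N^{-M}).\]
Here $C$ may depend on $M$, on $k$, on a small parameter $\eta$, and on the fixed powers of $N$ in the hypotheses. The inductions below have $O_{k,\eta}(1)$ steps, so these powers stay bounded as $N\to\infty$.

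\section{Estimates for functions of low rank}\label{sec:lowrank}
We say that $F$ has rank at most $R$ if $F(x,y)=\sum_{a=1}^Ru_a(x)v_a(y)$ with $u_a\in L^2(Q)$ and $v_a\in L^2(Q;\mathcal H)$.

\begin{proposition}\label{prop:lowrank}
Let $k\geq0$ and $\eta>0$. Suppose that $F$ and $G$ are tame, and that the rank $R$ of $F$ is at most a fixed power of $N$. Then, for every box of scales $J$,
\[|\Lambda_J(F,G)|\preceq N^\eta\|F\|_2\|G\|_2.\]
\end{proposition}

The proof uses the entropy of a Gram operator. Trace energies were introduced to this subject in \cite{OAI}, and a logarithmic one is used in \cite{LLWW}. Our use of entropy is closer to the local transition argument in quantum communication complexity \cite{KNTZ}.

We argue by induction on $k$, the case $k=0$ being trivial. Assume the proposition for $k-1$, and let $B=\lceil N^\eta\rceil$. We prove by induction on $j$ that
\begin{equation}\label{eq:indlow}
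|\Lambda_J(F,G)|\preceq BN^\eta(\log N)^j\|F\|_2\|G\|_2\qquad\text{if }|S_1|\leq B^j.
\end{equation}
The case $j=\lceil1/\eta\rceil$ gives the proposition with $3\eta$ in place of $\eta$. For $j=0$, we freeze the first parameter and use the proposition for $k-1$.

Let $j\geq1$. Split $S_1$ into at most $B$ consecutive intervals $S_{1,b}=[s_b,s_{b+1})$ of length at most $B^{j-1}$. Write $\Lambda_J=\sum_b\Lambda_b$ accordingly.

\subsection{Decomposition of the functions}
Let $\mathcal X=L^2(Q)$, and let $\Psi$ be either $F$ or $G$. We identify $\Psi$ with the family of Hilbert--Schmidt operators $\Psi(y):\mathcal X\to\mathcal H$ given by
\[F(y)u=\int_QF(x,y)u(x)\,dx,\qquad G(y)u=\int_QG(y,z)u(z)\,dz.\]
Let $\E_b$ denote averaging in $y_1$ over dyadic intervals of length $2^{-s_b}$, with $y'=(y_2,\dots,y_k)$ fixed. Let $\delta$ be a negative power of $N$, to be chosen below. Define the operator valued functions of $y$
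\[\Gamma_b=\E_b(\Psi^*\Psi),\qquad Z_b=(\Gamma_b+\delta)^{1/2}-\delta^{1/2},\qquad V_b=\Psi(\Gamma_{b+1}+\delta)^{-1/2}.\]
Then
\begin{equation}\label{eq:bessel}
\E_{b+1}(V_b^*V_b)=\Gamma_{b+1}(\Gamma_{b+1}+\delta)^{-1}\leq1,\qquad Z_b^2\leq\Gamma_b.
\end{equation}
We decompose $\Psi=\Psi_b^\flat+\Psi_b^\sharp+\Psi_b^\circ$, where
\[\Psi_b^\flat=V_bZ_b,\qquad\Psi_b^\sharp=V_b(Z_{b+1}-Z_b),\qquad\Psi_b^\circ=\delta^{1/2}V_b.\]

The operator $\Gamma_b$ maps $\mathcal X$ to $L^\infty(Q)$ with norm at most $\|\Psi\|_\infty^2$. Since $Z_b=\Gamma_b(Z_b+2\delta^{1/2})^{-1}$, the self-adjoint family $Z_b(y)$ corresponds to an $\mathcal X$-valued function on $Q^2$ which is bounded by $\delta^{-1/2}\|\Psi\|_\infty^2$. By \eqref{eq:bessel}, $\|Z_b\|_2\leq\|\Psi\|_2$. Also $\|V_b(y)\|\leq\delta^{-1/2}\|\Psi\|_\infty$. Therefore $Z_b$, $\Psi_b^\flat$ and $\Psi_b^\sharp$ are tame. When $\Psi=F$, the range of each $\Gamma_b$ lies in the span of $u_1,\dots,u_R$. In that case $Z_b$, $F_b^\flat$ and $F_b^\sharp$ have rank at most $R$.

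\begin{lemma}\label{lem:entropy}
We have $\sum_b\|\Psi_b^\sharp\|_2^2\leq\log(1+\delta^{-1}\|\Psi\|_\infty^2)\|\Psi\|_2^2$.
\end{lemma}
\begin{proof}
Let $\psi(t)=(t+\delta)\log(1+t/\delta)-t$, so that $\psi'(t)=\log(1+t/\delta)$ and $0\leq\psi(t)\leq t\psi'(t)$ for $t\ge0$. The inequality $a\log(a/c)-a+c\geq(\sqrt a-\sqrt c)^2$ gives
\[\psi(t)-\psi(u)-\psi'(u)(t-u)\geq\big(\sqrt{t+\delta}-\sqrt{u+\delta}\big)^2.\]
Choose orthonormal eigenbases $(e)$ and $(e')$ of the trace class operators $\Gamma_{b+1}$ and $\Gamma_b$. Apply the last inequality to each pair of eigenvalues, multiply by $\langle e,e'\rangle^2$, and sum. We obtain
\[\|Z_{b+1}-Z_b\|_{HS}^2\leq\tr\psi(\Gamma_{b+1})-\tr\psi(\Gamma_b)-\tr\big(\psi'(\Gamma_b)(\Gamma_{b+1}-\Gamma_b)\big).\]
The last term has integral zero in $y$, because $\E_b\Gamma_{b+1}=\Gamma_b$. By \eqref{eq:bessel}, $\|\Psi_b^\sharp\|_2^2$ is at most the integral of the left side. The sum in $b$ now telescopes, and we conclude using $\|\Gamma_b\|\leq\|\Psi\|_\infty^2$ and $\int\tr\Gamma_b\,dy=\|\Psi\|_2^2$.
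\end{proof}

We write
\begin{align*}
\Lambda_b(F,G)&=\Lambda_b(F_b^\flat,G)+\Lambda_b(F_b^\sharp,G_b^\flat)+\Lambda_b(F_b^\sharp,G_b^\sharp)+\Lambda_b(F_b^\circ,G)+\Lambda_b(F_b^\sharp,G_b^\circ)\\
&=:I_b^1+I_b^2+I_b^3+I_b^4+I_b^5.
\end{align*}

\subsection*{Estimates for $I_b^4$ and $I_b^5$}
For $\Psi=F$ the operator $\Gamma_{b+1}$ has rank at most $R$, so \eqref{eq:bessel} gives $\|F_b^\circ\|_2^2\leq\delta R$.

For $I_b^5$, fix $y'$ and a dyadic interval $I$ of length $2^{-s_{b+1}}$, with normalized measure. The kernel of $\Lambda_b$ is constant in $y_1\in I$. As $x$ varies, the functions $y_1\mapsto F_b^\sharp(x,y)$ stay in a subspace of $L^2(I;\mathcal H)$ of dimension at most $R$. We may replace $y_1\mapsto G_b^\circ(y,z)$ by its projection onto this subspace without changing $I_b^5$. By \eqref{eq:bessel}, $G_b^\circ$ has norm at most $\delta^{1/2}$ as an operator from $\mathcal X$ to $L^2(I;\mathcal H)$. Hence its projection has Hilbert--Schmidt norm at most $(\delta R)^{1/2}$. By \eqref{eq:trivial},
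\[|I_b^4|+|I_b^5|\leq N^k(\delta R)^{1/2}\big(\|G\|_2+\|F_b^\sharp\|_2\big).\]
Note that $\|F_b^\sharp\|_2\le2\|F\|_2$. Given $M$, we now fix $\delta$ so that the sum of these terms in $b$ is $O(N^{-M})$.

\subsection*{Estimates for $I_b^1$ and $I_b^2$}
Let $V_b$ and $Z_b$ be associated with $F$. Define the $\mathcal X$-valued functions
\[G'(y,z)=\E_{b+1}\big(V_b^*G(\cdot,z)\big)(y),\qquad G''(w_1,y',z)=\int_0^1D_{S_{1,b}}(w_1,y_1)G'(y,z)\,dy_1.\]
By \eqref{eq:bessel} and the Cauchy--Schwarz inequality, $|G'|^2\leq\E_{b+1}|G|^2$. Hence $G''$ is tame and $\|G''\|_2\lesssim\|G\|_2$.

As a function of $y_1$, the kernel $D_{S_{1,b}}(w_1,y_1)$ is constant on dyadic intervals of length $2^{-s_{b+1}}$. It is supported in the dyadic interval of length $2^{-s_b}$ containing $w_1$, and $Z_b$ is constant in $y_1$ on that interval. Consequently, for $w_1\in[0,1)$,
\[\int_0^1\langle F_b^\flat(x,y),G(y,z)\rangle D_{S_{1,b}}(w_1,y_1)\,dy_1=\big\langle Z_b(x,w_1,y'),G''(w_1,y',z)\big\rangle,\]
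and the left side vanishes for other $w_1$. Thus $I_b^1$ is the integral in $(x_1,z_1)$ of a form with $k-1$ parameters. Its arguments are tame, and the first has rank at most $R$. We apply the proposition for $k-1$, followed by the Cauchy--Schwarz inequality in $(x_1,z_1)$. The changes of variables from $(x_1,z_1)$ to $(x_1,w_1)$ and to $(w_1,z_1)$ preserve measure, so
\[|I_b^1|\preceq N^\eta\|Z_b\|_2\|G''\|_2\lesssim N^\eta\|F\|_2\|G\|_2.\]

For $I_b^2$ we use the operators $V_b$ and $Z_b$ associated with $G$, and apply $V_b^*$, $\E_{b+1}$ and $D_{S_{1,b}}$ to $F_b^\sharp$. None of these operations involves $x$, so the resulting function still has rank at most $R$. The same argument gives $|I_b^2|\preceq N^\eta\|F\|_2\|G\|_2$.

\subsection*{Estimate for $I_b^3$}
By \eqref{eq:indlow} for $j-1$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:entropy},
\[\sum_b|I_b^3|\preceq BN^\eta(\log N)^{j-1}\sum_b\|F_b^\sharp\|_2\|G_b^\sharp\|_2\preceq BN^\eta(\log N)^j\|F\|_2\|G\|_2.\]
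This proves \eqref{eq:indlow}, and with it Proposition~\ref{prop:lowrank}. \qed

\section{Proof of Theorem~\ref{Thm:Growth}}\label{sec:growth}
\subsection{The lower bounds}
Lemma~\ref{lem:transfer} gives $\mathfrak B_r(N)\lesssim\mathfrak C_r(N)$. For $r=2$, take $f_1=f_2=e^{i2^{N-1}x_1x_2}$ and $f_0=e^{-i2^Nx_1x_2}$ in \eqref{eq:BHT}, cut off to a square whose side tends to infinity. With $\operatorname{Si}(t)=\int_0^t\sin u\,\frac{du}u$, we obtain
\begin{align*}
\mathfrak B_2(N)&\geq\Big|\int_{\R^2}e^{i2^Nt_1t_2}k_N(t_1)k_N(t_2)\,dt\Big|\\
&=4\Big|\int_{2^{-N}}^1\big(\operatorname{Si}(2^Nt)-\operatorname{Si}(t)\big)\frac{dt}t\Big|=(2\pi\log2)N+O(1).
\end{align*}
Linear phases give $\mathfrak B_1(N)\geq\|\widehat{k_N}\|_\infty\gtrsim1$ in the same way. Taking tensor products, we get $\mathfrak B_r(N)\gtrsim N^{\lfloor r/2\rfloor}$.

\subsection{The upper bound $N^{r/2}$}
We may assume that the functions are real. By symmetry and interpolation, it is enough to consider the exponents $(2,2q',2q)$ with $1<q<\infty$. By \eqref{eq:average} we may use the kernel $D_J(x+z,y)$ on $\R^{3r}$, where $J=[0,N)^r$. Let
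\[u(x,y)=\int_{\R^r}G(y,z)H(z,x)D_J(x+z,y)\,dz,\]
and let $L_{z,z'}$ be the operator, from functions of $x$ to functions of $y$, with kernel $D_J(x+z,y)D_J(x+z',y)$. Then
\[\|u\|_2^2=\iint\big\langle G(\cdot,z)G(\cdot,z'),\,L_{z,z'}\big(H(z,\cdot)H(z',\cdot)\big)\big\rangle\,dz\,dz'.\]
We claim that
\begin{equation}\label{eq:L}
\|L_{z,z'}\|_{L^q\to L^q}\lesssim\prod_{i=1}^r\omega(z_i-z_i'),\qquad\omega(t)=\sum_{s=0}^{N-1}2^s\mathbf 1_{\{|t|<2^{-s}\}}.
\end{equation}
As $L_{z,z'}$ is a tensor product, we may suppose that $r=1$. Put $w=x+z$ and $w'=x+z'$. Since $D_s(w,\cdot)$ is constant on dyadic intervals of length $2^{-s-1}$,
\[D_s(w,y)D_{(s,N)}(w',y)=D_s(w,w')D_{(s,N)}(w',y).\]
The factor $D_s(w,w')$ is a function of $x$ bounded by $2^s\mathbf 1_{\{|z-z'|<2^{-s}\}}$, and $D_{(s,N)}$ is bounded on $L^q$. The terms with $w$ and $w'$ interchanged are identical. The diagonal term $D_s(w,y)D_s(w',y)$ satisfies the same bound by Schur's test. Summing in $s$ proves \eqref{eq:L}.

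Since $\|\omega\|_1=2N$, the inequalities of H\"older and Young give
\[\|u\|_2^2\lesssim N^r\int\|G(\cdot,z)\|_{2q'}^2\|H(z,\cdot)\|_{2q}^2\,dz\leq N^r\|G\|_{2q'}^2\|H\|_{2q}^2.\]

\subsection{Three parameters: almost orthogonality}
We return to the model of \Cref{sec:model}, with $k=3$ and $\mathcal H=\R$. Define $T_J$ by $\Lambda_J(F,G)=\langle F,T_JG\rangle$. Its adjoint is an operator of the same kind, with $x$ and $z$ interchanged. Both have norm at most $N^3$ on $L^\infty$, so they preserve tameness. We say that $J$ \emph{precedes} $J'$ in the $i$-th coordinate if $\max S_i<\min S_i'$.

\begin{lemma}\label{lem:orth}
Suppose that $J$ precedes $J'$ in two coordinates, and that the remaining side of $J'$ has length $n$. Then, for tame $G,G'$ and $\eta>0$,
\[|\langle T_JG,T_{J'}G'\rangle|\preceq nN^\eta\|T_JG\|_2\|G'\|_2.\]
\end{lemma}
\begin{proof}
Let the two coordinates be $1$ and $2$, and put $\sigma_i=\min S_i'$. Call a dyadic rectangle with sides $2^{-\sigma_1}$ and $2^{-\sigma_2}$ a cell. Fix $(x_3,y_3)$, and let $(x_1,x_2)$ and $(y_1,y_2)$ each range over a fixed cell. Extend $G$ and $H$ by zero. Then
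\[T_JG(x,y)=\sum_{s\in J}\int G(y,z)H(z,x)\prod_{i=1}^3D_{s_i}(w_i,y_i)\,dz.\]
Since $s_i<\sigma_i$ for $i=1,2$, the product of kernels does not depend on $(y_1,y_2)$. So for each $s$ and $z$ the integrand has rank at most one on the pair of cells. It vanishes unless $z$ lies in a rectangle $Y_s$ with sides $2^{1-s_i}$, which depends only on $s$, the two cells and $(x_3,y_3)$.

Parametrize $Y_s$ affinely by $\zeta\in[0,1]^3$. Then $T_JG$ is the average over $(s,\zeta)$ of functions on $Q^2$ which are bounded by $8N^3\|G\|_\infty$, and which have rank at most one on each pair of cells for each $(x_3,y_3)$. Let $F$ be the mean of $R$ independent samples. Computing the variance, we find a choice of the samples for which
\[\|T_JG-F\|_2\leq8N^3\|G\|_\infty R^{-1/2}.\]
Given $M$, we take $R$ to be a large power of $N$, so that replacing $T_JG$ by $F$ changes both sides of the desired inequality by $O(N^{-M})$.

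In $\Lambda_{J'}(F,G')$, we now freeze the third parameter and localize the other two to cells. Proposition~\ref{prop:lowrank} with $k=2$ applies to each of the resulting forms. We sum over the cells by the Cauchy--Schwarz inequality. The integration in the frozen variables costs a factor $n$, as in \eqref{eq:trivial}. Thus $|\Lambda_{J'}(F,G')|\preceq nN^\eta\|F\|_2\|G'\|_2$.
\end{proof}

\subsection{Three parameters: induction on scales}
Let $B=\lceil N^\eta\rceil$ and $\beta_j=B^{j+6}N^\eta$. We prove by induction on $j$ that, for tame $G$,
\begin{equation}\label{eq:ind3}
\|T_JG\|_2\preceq\beta_j\|G\|_2\qquad\text{if all sides of $J$ have length at most }B^j.
\end{equation}
By symmetry the same bound then holds for $T_J^*$. The case $j=0$ follows as in \eqref{eq:trivial}.

Let $j\geq1$. Divide each side of $J$ into $B$ consecutive, possibly empty, intervals of length at most $B^{j-1}$. This gives $T_J=\sum_bT_b$, with $b\in\{1,\dots,B\}^3$. Let $G_b$ be tame functions, and put $u_b=T_bG_b$ and $\gamma=\max_b\|G_b\|_2$. Call $b$ and $b'$ \emph{comparable} if two coordinates of $b-b'$ are nonzero and have the same sign. By Lemma~\ref{lem:orth} and the induction hypothesis,
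\begin{equation}\label{eq:comparable}
|\langle u_b,u_{b'}\rangle|\preceq B^{j-1}N^\eta\beta_{j-1}\gamma^2=B^{-6}\beta_{j-1}^2\gamma^2\qquad\text{for comparable }b,b'.
\end{equation}

Let $e_i=\mathbf 1_{\{b_i=b_i'\}}$. In the expansion of $\|\sum_bu_b\|_2^2$ we insert the identity
\[1=(1-e_1)(1-e_2)(1-e_3)+\sum_ie_i-\sum_{i<l}e_ie_l+e_1e_2e_3.\]
The first term is supported on comparable pairs, since two of any three nonzero numbers have the same sign. Each $e_ie_l$ produces a sum of squared norms, so the negative terms may be dropped. Therefore
\[\Big\|\sum_bu_b\Big\|_2^2\preceq\beta_{j-1}^2\gamma^2+\sum_{i=1}^3\sum_{c=1}^B\Big\|\sum_{b:\,b_i=c}u_b\Big\|_2^2+\sum_b\|u_b\|_2^2.\]
Each plane $\{b_i=c\}$ is a union of fewer than $2B$ diagonals, on which the difference of the other two coordinates is constant. Distinct points of a diagonal are comparable. Applying the Cauchy--Schwarz inequality over the diagonals and \eqref{eq:comparable} within each of them, we arrive at
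\begin{equation}\label{eq:gram}
\Big\|\sum_bT_bG_b\Big\|_2^2\preceq B\sum_b\|T_bG_b\|_2^2+\beta_{j-1}^2\max_b\|G_b\|_2^2.
\end{equation}

The same inequality holds for the adjoints. We apply it to the tame functions $T_bG$. With $\Xi^2=\sum_b\|T_bG\|_2^2$, the induction hypothesis gives
\[\Xi^2=\Big\langle G,\sum_bT_b^*T_bG\Big\rangle\preceq B^{1/2}\beta_{j-1}\Xi\|G\|_2,\]
and hence $\Xi^2\preceq B\beta_{j-1}^2\|G\|_2^2$. Now \eqref{eq:gram} with $G_b=G$ yields $\|T_JG\|_2^2\preceq B^2\beta_{j-1}^2\|G\|_2^2$, which is \eqref{eq:ind3}.

We use \eqref{eq:ind3} for the least $j$ such that $B^j\geq N$. Then $j\leq\lceil1/\eta\rceil$ and $\beta_j\lesssim N^{1+8\eta}$. We rename $\eta$, use \eqref{eq:average}, and split the variables into unit cubes. This gives
\begin{equation}\label{eq:tame}
|\Theta_3(F,G,H)|\preceq N^{1+\eta}\|F\|_2\|G\|_2\|H\|_\infty
\end{equation}
for tame functions $F,G,H$ supported in a fixed bounded set.

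\subsection{Three parameters: passage to $L^p$ estimates}
Let $F,G,H$ be supported in a fixed bounded set. Truncate them at height $N^\eta$, apply \eqref{eq:tame} to the truncations, and estimate the other terms by the trivial bound $O(N^3)$ on $L^3\times L^3\times L^3$. For every $M$ we obtain $q=q(M,\eta)<\infty$ such that
\begin{equation}\label{eq:moments}
|\Theta_3(F,G,H)|\lesssim N^{1+2\eta}\|F\|_2\|G\|_2+N^{-M}\big(1+\|F\|_q^q+\|G\|_q^q+\|H\|_q^q\big).
\end{equation}
Here and in the rest of this subsection, constants depend on $M$ and $\eta$.

By multilinear Marcinkiewicz interpolation \cite[Chapter 3]{Thi}, it suffices to show, for all $\vec p\in\mathcal B_2$, that
\begin{equation}\label{eq:restricted}
|\Theta_3(F,G,H)|\lesssim N^{1+2\eta}\prod_{j=0}^2|E_j|^{1/p_j}
\end{equation}
whenever $|F|\leq\mathbf 1_{E_0}$, $|G|\leq\mathbf 1_{E_1}$ and $|H|\leq\mathbf 1_{E_2}$. The kernel of $\Theta_3$ is supported where $|x_i+z_i-y_i|\leq1$, and it is invariant under
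\begin{equation}\label{eq:translation}
(x,y,z)\mapsto(x+a,y+a+c,z+c).
\end{equation}
Splitting into unit cubes and using H\"older's inequality, we may therefore assume that the sets $E_j$ lie in a fixed bounded set. By symmetry we may assume that $0<|E_0|\leq|E_1|\leq|E_2|$.

We use random translates, as in Stein \cite{Ste}. Let $n=\lceil1/|E_2|\rceil$. For $1\leq l\leq n$, let $(F_l,G_l,H_l)$ be the image of $(F,G,H)$ under \eqref{eq:translation}, with $(a,c)$ chosen independently and uniformly in $[0,1]^6$. With independent random signs $\varepsilon_l,\varepsilon_l'$, put
\[F^*=\sum_l\varepsilon_lF_l,\qquad G^*=\sum_l\varepsilon_l'G_l,\qquad H^*=\sum_l\varepsilon_l\varepsilon_l'H_l.\]
Then $\E\,\Theta_3(F^*,G^*,H^*)=n\Theta_3(F,G,H)$, while $\E\|F^*\|_2^2\leq n|E_0|$ and $\E\|G^*\|_2^2\leq n|E_1|$. At any point, each of the three functions is dominated by a sum of $n$ independent indicators of mean at most $|E_2|$. Hence their $q$-th moments are bounded. Taking expectations in \eqref{eq:moments}, we find
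\[|\Theta_3(F,G,H)|\lesssim N^{1+2\eta}|E_0|^{1/2}|E_1|^{1/2}+N^{-M}|E_2|.\]
The first term is acceptable, because $p_0,p_1>2$ and $E_2$ is the largest set. We also have the trivial bound $O(N^3|E_0|)$. If $M\geq3p_2$, then
\[\min\{N^{-M}|E_2|,N^3|E_0|\}\leq|E_2|^{1/p_2}|E_0|^{1-1/p_2}\leq\prod_j|E_j|^{1/p_j}.\]
This proves \eqref{eq:restricted} and completes the proof of Theorem~\ref{Thm:Growth}. \qed

\section{Proof of Theorem~\ref{Thm:Rough}}\label{sec:rough}
Let $\beta\in C_c^\infty((\frac12,2))$ satisfy $\sum_{s\in\Z}\beta(2^st)=1$ for $t>0$, and let
\[K^s(y)=K_\Omega(y)\prod_{i=1}^\nu\beta(2^{s_i}|y_i|),\qquad s\in\Z^\nu.\]
For Schwartz functions $f_0,f_1,f_2$, the function $W$ in \eqref{eq:form} is Schwartz. The mean zero conditions give $|\int K^sW|\lesssim_W\|\Omega\|_1\prod_i2^{-|s_i|}$, and
\begin{equation}\label{eq:pv}
\int T_\Omega(f_1,f_2)f_0=\sum_{s\in\Z^\nu}\int K^sW.
\end{equation}
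In particular, this expression is continuous in $\Omega\in\mathcal O_r$ for the $L^1$ norm. Throughout this section we assume, by density, that each $\widehat{f_j}$ is smooth and compactly supported away from the subspaces $\{\xi_i=0\}$. We write $\zeta=(\xi^1,\xi^2)$ and $\zeta_i=(\xi_i^1,\xi_i^2)$ for the frequency variables.

The theorem will follow from the next two statements.

\begin{lemma}\label{lem:glue}
Let $1\leq\ell\leq L$ be integers and $\vec p\in\mathcal B$. Let $m=\widehat\kappa$ be smooth and supported where $2^{-L}\leq|\zeta_i|\leq2^L$ for every $i$. Then
\[\Big\|\sum_{n\in\ell\Z^\nu}m(2^{-n}\cdot)\Big\|\lesssim\Big(\frac L\ell\Big)^{3\nu}\Big(\|m\|+2^{-L}\int|y||\kappa(y)|\,dy\Big).\]
\end{lemma}

\begin{proposition}\label{prop:twoterm}
Let $\vec p\in\mathcal B$. There is $c>0$ such that, for bounded $\Omega\in\mathcal O_r$ and every integer $\ell\geq1$,
\[\|T_\Omega\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim\ell^{\nu-r}\sum_{r'=0}^r\mathfrak C_{r'}(3\ell)\,\|\Omega\|_1+2^{-c\ell}\|\Omega\|_\infty.\]
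\end{proposition}

On each factor $\R^{d_i}$ we fix a smooth function $\varphi$ which equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$.

\subsection{Proof of Lemma~\ref{lem:glue}}
We first work in one factor. Let $\Delta_n$ be the operator with multiplier $\varphi(2^{-n}\xi)$, let $\tau_a^nf(x)=f(x-2^{-n}a)$, and put
\[P_n=\Delta_{n-L-3},\qquad Q_n=\Delta_{n+L+1}-P_n.\]
Let $\zeta$ be in the support of $m(2^{-n}\cdot)$ and $\xi^0=-\xi^1-\xi^2$. The multiplier of $P_n+Q_n$ equals $1$ at $\xi^0$, $\xi^1$ and $\xi^2$, and that of $P_n$ is nonzero at no more than one of these points. Define
\[\mathcal W(a^0,a^1,a^2)=\sum_{n\in\ell\Z}\ \sum_{(X^0,X^1,X^2)}\int\prod_{j=0}^2\tau_{a^j}^nX_n^jf_j(x)\,dx,\]
where the inner sum is over the four triples in $\{P,Q\}^3$ with at most one entry $P$. Only finitely many $n$ contribute, and all sums below are restricted to these. The form which we have to estimate is
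\begin{equation}\label{eq:glued}
\int\kappa(y)\mathcal W(0,y^1,y^2)\,dy.
\end{equation}
Also, $\mathcal W$ does not change when the same vector is added to $a^0$, $a^1$ and $a^2$.

In a term with $X^j=P$, the product of the other two factors has frequencies of size at most $2^{n+L+3}$. So in this term we may replace $\tau_{a^j}^nP_nf_j$ by
\[f_j+(\tau_{a^j}^nP_n-\Delta_{n+L+3})f_j.\]
We separate the three sums in $n$ by independent random signs $\varepsilon_n,\varepsilon_n'$. If all three factors depend on $n$, we give them the signs $\varepsilon_n$, $\varepsilon_n'$ and $\varepsilon_n\varepsilon_n'$. If one factor is $f_j$ itself, we give the sign $\varepsilon_n$ to the other two. In this way $\mathcal W$ becomes a sum of seven expressions
\begin{equation}\label{eq:random}
\E\int\prod_{j=0}^2U^j(a^j)f_j(x)\,dx,
\end{equation}
in which each $U^j(a)$ is one of the operators
\[\mathrm{Id},\qquad\sum_n\pm\tau_a^nQ_n,\qquad\sum_n\pm(\tau_a^nP_n-\Delta_{n+L+3}).\]
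By Lemma~\ref{lem:lacunary}, these have norm $O(\ell^{-1}\log(2^L+|a|))$ on $L^{p_j}$.

For general $\nu$ we perform this construction in each factor, with independent signs. Then \eqref{eq:glued} and the invariance of $\mathcal W$ remain valid, and $\mathcal W$ is a sum of $7^\nu$ expressions \eqref{eq:random}, where now
\begin{equation}\label{eq:U}
\|U^j(a)\|_{L^{p_j}\to L^{p_j}}\lesssim\big(\ell^{-1}\log(2^L+|a|)\big)^\nu.
\end{equation}
We normalize $\|f_j\|_{p_j}=1$.

\subsection*{Estimate for $|y|>2^L$}
By \eqref{eq:U} and H\"older's inequality, we have $|\mathcal W(0,y^1,y^2)|\lesssim(L/\ell)^{3\nu}2^{-L}|y|$. This gives the second term in the lemma.

\subsection*{Estimate for $|y|\leq2^L$}
Let $\kappa_0=\kappa\mathbf 1_{\{|y|\leq2^L\}}$, so that $\|\widehat{\kappa_0}\|\leq\|m\|+2^{-L}\int|y||\kappa|$. Let $O\subset\R^d$ be the ball of radius $2^L$ about the origin. By the invariance of $\mathcal W$,
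\[\int\kappa_0(y)\mathcal W(0,y^1,y^2)\,dy=\frac1{|O|}\int_O\int\kappa_0(y)\mathcal W(-a,y^1-a,y^2-a)\,dy\,da.\]
We insert \eqref{eq:random}, and fix $x$ and the signs. The integral in $(y,a)$ is then the form \eqref{eq:form} with kernel $\kappa_0$, evaluated at
\[u_0(a)=\mathbf 1_O(a)U^0(-a)f_0(x),\qquad u_j(a)=\mathbf 1_{2O}(a)U^j(-a)f_j(x),\quad j=1,2.\]
It is bounded by $\|\widehat{\kappa_0}\|\prod_j\|u_j\|_{p_j}$. By H\"older's inequality in $x$ and in the signs, each expression \eqref{eq:random} contributes at most
\[\|\widehat{\kappa_0}\|\prod_{j=0}^2\Big(\frac1{|O|}\int_{2O}\E\|U^j(-a)f_j\|_{p_j}^{p_j}\,da\Big)^{1/p_j}\lesssim\Big(\frac L\ell\Big)^{3\nu}\|\widehat{\kappa_0}\|.\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:twoterm}}
Let $\chi(\zeta)=\prod_i\chi_i(\zeta_i)$, where
\[\chi_i(\zeta_i)=\varphi(2^{-\ell}\xi_i^1)\varphi(2^{-\ell}\xi_i^2)-\varphi(\xi_i^1)\varphi(\xi_i^2).\]
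The function $\chi_i$ is supported where $1\leq|\zeta_i|\leq2^{\ell+2}$, and $\int(1+|y_i|)|\check\chi_i|\lesssim1$. Multiplication by $\chi_i$ increases the norm of a bilinear symbol by at most a constant factor. Further, $\sum_{n\in\ell\Z^\nu}\chi(2^{-n}\zeta)=1$ when all $\zeta_i\neq0$, and $\widehat{K^{s+n}}(\zeta)=\widehat{K^s}(2^{-n}\zeta)$. By \eqref{eq:pv}, the symbol of $T_\Omega$ is therefore
\[\sum_{s\in\Z^\nu}\ \sum_{n\in\ell\Z^\nu}m_s(2^{-n}\zeta),\qquad m_s=\chi\widehat{K^s}.\]
Let $\rho(s)$ be the distance from $s$ to $[0,\ell]^\nu$ in the maximum norm.

\subsection*{Estimate for $\rho(s)\leq\ell$}
Let $K=\sum_{\rho(s)\leq\ell}K^s$ and $\vartheta(t)=\sum_{s=-\ell}^{2\ell}\beta(2^s|t|)$. By polar coordinates and oddness,
\[\int KW=2^{-r}\int_\Sigma\Omega(\theta)\int_{\R^r\times(0,\infty)^{\nu-r}}W(t_1\theta_1,\dots,t_\nu\theta_\nu)\prod_{i=1}^\nu\frac{\vartheta(t_i)}{t_i}\,dt\,d\theta.\]
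Fixing one of the variables $t_i$ only translates $f_1$ and $f_2$. So each of the last $\nu-r$ integrations costs a factor $O(\ell)$. In the first $r$ variables, $\vartheta(t)/t$ is the sum of $2^{-\ell}k_{3\ell}(2^{-\ell}t)$ and a function of bounded $L^1$ norm. Lemma~\ref{lem:transfer} now gives
\[\|\chi\widehat K\|\lesssim\|\widehat K\|\lesssim\ell^{\nu-r}\sum_{r'=0}^r\mathfrak C_{r'}(3\ell)\,\|\Omega\|_1.\]
The kernel $\kappa=\check\chi*K$ satisfies $\int|y||\kappa|\lesssim2^\ell\ell^\nu\|\Omega\|_1$. Lemma~\ref{lem:glue} with $L=3\ell$ yields the first term in the proposition.

\subsection*{Estimate for $\rho(s)>\ell$}
Write $\rho=\rho(s)$. We claim that
\begin{equation}\label{eq:decay}
\|m_s\|\lesssim2^{-c\rho}\|\Omega\|_\infty
\end{equation}
for some $0<c\le1$. There is an index $i$ with $s_i=\ell+\rho$ or $s_i=-\rho$. In the first case, the mean zero condition in the $i$-th variable gives
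\[\|\check\chi*K^s\|_1\lesssim2^{-s_i}\|\nabla\check\chi_i\|_1\|K^s\|_1\lesssim2^{-\rho}\|\Omega\|_1.\]

In the second case, after a dilation, it is enough to estimate the symbol $m(\zeta)=\chi_i(2^{-\rho}\zeta_i)\widehat{K^0}(\zeta)$. Using polar coordinates in $y_i$ and integrating by parts twice in the radius, we get
\[|\partial^\gamma\widehat{K^0}(\zeta)|\lesssim_\gamma\|\Omega\|_\infty\int_{\Sp^{2d_i-1}}(1+|\theta_i\cdot\zeta_i|)^{-2}\,d\theta_i\lesssim\|\Omega\|_\infty|\zeta_i|^{-1}.\]
Hence $\|\partial^\gamma m\|_\infty\lesssim_\gamma2^{-\rho}\|\Omega\|_\infty$, while $\|m\|_2\lesssim\|K^0\|_2\lesssim\|\Omega\|_\infty$. By Theorem~\ref{thm:GHS}, the $L^2\times L^2\to L^1$ norm of $T_m$ is $O(2^{-\rho/2}\|\Omega\|_\infty)$. Since $\|\check m\|_1\lesssim\|\Omega\|_\infty$, its norm is $O(\|\Omega\|_\infty)$ for all exponents in $\mathcal B$. Interpolation gives \eqref{eq:decay}.

The kernel $\kappa$ of $m_s$ satisfies $\int|y||\kappa|\lesssim2^\rho\|\Omega\|_\infty$. We apply Lemma~\ref{lem:glue} with $L=3\rho$. There are $O(\rho^\nu)$ indices $s$ with a given value of $\rho>\ell$, so the total contribution is at most a constant times
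\[\sum_{\rho>\ell}\rho^{4\nu}2^{-c\rho}\|\Omega\|_\infty\lesssim2^{-c\ell/2}\|\Omega\|_\infty.\]
This proves the proposition. \qed

\subsection{Decomposition of $\Omega$}
Suppose that $\mathfrak C_{r'}(N)\lesssim N^a$ for all $r'\leq r$, and let $\alpha=\nu-r+a$. By Theorem~\ref{thm:LLWW} and \eqref{eq:C2}, we can take $a=\lfloor r/2\rfloor$ if $r\leq2$ and $\vec p\in\mathcal B$. For $\vec p\in\mathcal B_2$, Theorem~\ref{Thm:Growth} allows $a=r/2$ for every $r$, and any $a>1$ for $r=3$. These choices give the values of $\alpha$ in Theorem~\ref{Thm:Rough}.

We finish with the usual decomposition according to size, as in \cite{AAP,Cen}. Assume that $\|\Omega\|_{L(\log L)^\alpha}=1$. Let $E_1=\{|\Omega|\leq2\}$ and $E_k=\{2^{k-1}<|\Omega|\leq2^k\}$ for $k\geq2$. Let $\Omega_k$ be obtained from $\Omega\mathbf 1_{E_k}$ by subtracting the mean in each variable in turn. Then $\Omega_k\in\mathcal O_r$ and $\Omega=\sum_k\Omega_k$ in $L^1$. Moreover, $\|\Omega_k\|_1\lesssim\int_{E_k}|\Omega|$ and $\|\Omega_k\|_\infty\lesssim2^k$. Proposition~\ref{prop:twoterm} with $\ell=\lceil2k/c\rceil$ gives
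\[\|T_\Omega\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim\sum_{k\geq1}\Big(k^\alpha\int_{E_k}|\Omega|+2^{-k}\Big)\lesssim1.\]
This concludes the proof of Theorem~\ref{Thm:Rough}. \qed

\section{Proof of Theorem~\ref{Thm:Sharp}}\label{sec:sharp}
We may assume that $A>0$. For every large $k$ we construct $\Omega_k\in\mathcal O_r$ such that
\begin{equation}\label{eq:examples}
\|\Omega_k\|_1\lesssim1,\qquad\|\Omega_k\|_\infty\leq2^{Ck},\qquad\|T_{\Omega_k}\|_{L^{p_1}\times L^{p_2}\to L^p}\gtrsim k^A.
\end{equation}
The norm associated with a tensor product of kernels is at least the product of the norms, and $A=(\nu-r)+\lfloor r/2\rfloor$. So it is enough to gain a factor $k$ from each of the last $\nu-r$ variables, and from each of $\lfloor r/2\rfloor$ pairs of odd variables. If an odd variable is left over, we give it a fixed nonzero smooth odd kernel.

\subsection*{A variable without parity condition}
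Fix a unit vector $e$, and let $E=\{\theta\in\Sp^{2d_i-1}:|\theta\cdot e|\leq2^{-k}\}$, so that $|E|\approx2^{-k}$. The even function $\Omega=|E|^{-1}\mathbf 1_E-|\Sp^{2d_i-1}|^{-1}$ has mean zero. Its symbol
\[m(\zeta)=\int\Omega(\theta)\log\frac1{|\theta\cdot\zeta|}\,d\theta\]
is continuous away from the origin, and $m(e)\geq k\log2-O(1)$. Testing on functions whose Fourier transforms concentrate at single points gives $\|m\|\gtrsim|m(e)|\gtrsim k$.

\subsection*{A pair of odd variables}
We adapt the example of \cite{Fef,MPTT}. Work on $\R^{d_1}\times\R^{d_2}$, and let $u$ and $v$ be the first coordinates of $x_1$ and $x_2$. With $\lambda=2^k$, take
\[f_1(x)=f_2(x)=e^{-|x|^2+i\lambda uv},\qquad f_0(x)=e^{-|x|^2-2i\lambda uv}.\]
With $W$ as in \eqref{eq:form}, define
\[\mathcal I(\theta_1,\theta_2)=p.v.\int_{\R^2}W(t_1\theta_1,t_2\theta_2)\frac{dt_1\,dt_2}{t_1t_2}.\]
Let $\theta_i^*=(e,-e)/\sqrt2$, where $e$ is the first basis vector of $\R^{d_i}$. Then
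\[W(t_1\theta_1^*,t_2\theta_2^*)=c_0e^{-t_1^2-t_2^2+i\lambda t_1t_2},\]
with $c_0>0$ independent of $\lambda$. The derivative of $\mathcal I(\theta^*)$ in $\lambda$ is $i\pi c_0(1+\lambda^2/4)^{-1/2}$, and $\mathcal I(\theta^*)=0$ at $\lambda=0$. Hence $|\mathcal I(\theta^*)|\approx k$.

The Lipschitz norm of $\mathcal I$ is controlled by finitely many Schwartz seminorms of $W$, so it is $O(\lambda^{C_1})$ for some $C_1$. Let $\mathcal C_i$ be the cap of radius $\lambda^{-C_1}$ about $\theta_i^*$, and put
\[\Omega(\theta_1,\theta_2)=\prod_{i=1}^2|\mathcal C_i|^{-1}\big(\mathbf 1_{\mathcal C_i}(\theta_i)-\mathbf 1_{\mathcal C_i}(-\theta_i)\big).\]
This kernel has the required size. Since $\mathcal I$ is odd in each variable,
\[\int T_\Omega(f_1,f_2)f_0=\frac14\int\Omega\,\mathcal I=\frac1{|\mathcal C_1||\mathcal C_2|}\int_{\mathcal C_1\times\mathcal C_2}\mathcal I=\mathcal I(\theta^*)+O(1).\]
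The norms of the $f_j$ do not depend on $k$, and \eqref{eq:examples} follows.

\subsection*{Conclusion}
Under the hypothesis of the theorem, we apply the uniform boundedness principle to the functionals \eqref{eq:pv} on the Banach space $\mathcal O_r\cap L^\Phi$. It gives $\|T_\Omega\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim\|\Omega\|_{L^\Phi}$. Since $\Phi(t)/t$ is nondecreasing, \eqref{eq:examples} implies
\[k^A\lesssim\|\Omega_k\|_{L^\Phi}\lesssim1+2^{-Ck}\Phi(2^{Ck}).\]
Using the monotonicity of $\Phi(t)/t$ once more, we obtain $\Phi(t)\gtrsim t(\log t)^A$ for large $t$. \qed

\end{document}
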